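\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{{\mathbf 1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\de}{\,{\rm d}}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Ac}{{\mathcal A}}
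\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\ag}{{\mathfrak a}}
\renewcommand{\gg}{{\mathfrak g}}
\newcommand{\hg}{{\mathfrak h}}
\newcommand{\mg}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\tg}{{\mathfrak t}}
\newcommand{\ug}{{\mathfrak u}}
\newcommand{\zg}{{\mathfrak z}}

\title[Regular representation and dense coadjoint orbits]
{On the regular representation of Lie groups with dense coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in terms of the coadjoint action, the second countable Lie groups whose von Neumann algebra is a factor.
For an almost connected locally compact group, this happens if and only if it is a Lie group that has a dense coadjoint orbit with connected isotropy group, and also if and only if its reduced $C^*$-algebra is primitive.
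The factor is then of type~$\I$ if that orbit is open, and is the hyperfinite $\II_\infty$ factor otherwise.
For Lie groups with infinitely many components, the criterion combines ergodicity of the coadjoint action with a twisted form of the infinite conjugacy class condition.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a necessary and sufficient condition for the regular representation of a Lie group to be a factor representation.
The answer is simplest for connected, or more generally almost connected, groups.
We prove in Theorem~\ref{mainB} that three properties of an almost connected locally compact group $G$ are equivalent:
\begin{itemize}
\item the regular representation of $G$ is a factor representation;
\item the reduced $C^*$-algebra $C^*_r(G)$ is primitive;
\item $G$ is a Lie group and has a dense coadjoint orbit with connected isotropy group.
\end{itemize}
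For a connected and simply connected Lie group, the last condition says that \emph{some coadjoint orbit is dense and simply connected}.

The closest earlier result is due to I.~Belti\c t\u a and D.~Belti\c t\u a \cite[Th.~3.5]{BB23}.
Building on \cite{Pu71}, \cite{Ro78} and \cite{BB21}, they proved that a connected and simply connected \emph{solvable} Lie group has a factor regular representation exactly when there is an open dense coadjoint quasi-orbit over which Puk\'anszky's torus bundle is a single orbit closure.
They deduced that the factor is hyperfinite of type $\II_\infty$ and that the group $C^*$-algebra is primitive.
We remove the hypotheses of solvability, simple connectedness and connectedness.
Within their class of groups, we obtain the converse of their primitivity statement, and we show that their condition holds only when the fibres of the torus bundle are points (Corollary~\ref{simply}).

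For an arbitrary Lie group, a criterion must contain the theorem of Murray and von Neumann on groups with infinite conjugacy classes (ICC) \cite{MvN43}.
Theorem~\ref{mainA} is such a criterion.
It requires that the identity component have no central torus, that the coadjoint action be ergodic, and that the component groups of the coadjoint isotropy groups satisfy a twisted ICC condition.
The last condition is modelled on those of Kleppner \cite{Kl62} for twisted discrete groups and of Berendschot, Chakraborty, Donvil and Kim \cite{BCDK24} for twisted discrete measured groupoids.

Several special cases have been studied recently.
Chakraborty and Tamhankar \cite{CT25} gave some sufficient and some necessary conditions for semidirect products of abelian Lie groups by countable groups.
A sufficient condition for a semidirect product to yield a type~$\I$ factor appears in \cite[Lemma~1.3]{BGNT26}.
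Factoriality and primitivity of $C^*_r(G)$ are known to be equivalent for discrete groups \cite{Mu03}; for connected groups, Green \cite{Gr80} related the factorial summands of the regular representation to the open points of its support in the primitive ideal space.
Our results do not cover nondiscrete totally disconnected groups. See \cite{Mo25} for these, and \cite{Va24} for difficulties with general locally compact groups.

The proofs do not use the Puk\'anszky correspondence.
We disintegrate the regular representation by applying Mackey's method repeatedly to canonical unipotent subgroups, until a Heisenberg group appears.
This reduction scheme is classical; see \cite{Di69} and \cite{Du82}.
Three further arguments lead to the criteria.
A Casimir operator excludes semisimple and toral parts at the last step.
The symplectic rotation number of \cite{BG92} removes the metaplectic correction.
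Finally, for almost connected groups, the dilations of the dual of the Lie algebra remove the remaining twist.

Section~\ref{S2} contains preliminary facts, and Section~\ref{S3} the disintegration.
Arbitrary Lie groups are treated in Section~\ref{S4}.
Section~\ref{S5} deals with almost connected groups and ends with examples.

\subsection*{General notation}
Lie groups are real and second countable, and their Lie algebras are denoted by the corresponding Gothic letters.
The identity component of $K$ is $K_\one$, and 1-connected means connected and simply connected.
If $K$ acts on $\gg^*$, then $K(\xi)$ is the isotropy group of $\xi$; note the difference between $K(\xi)_\one$ and $K_\one(\xi)=K_\one\cap K(\xi)$.
Manifolds carry the Lebesgue measure class.

We write $\lambda$ and $\rho$ for the left and right regular representations of a locally compact group $G$.
They are unitarily equivalent and $\lambda(G)'=\rho(G)''$.
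We set
\begin{gather*}
\Zc:=\lambda(G)'\cap\rho(G)',\qquad \Ac:=\overline{\rho(C_c(G))}^{\,\Vert\cdot\Vert}\simeq C^*_r(G),\\
\Lc:=\{K\in\rho(G)''\mid K\Ac\subseteq\Ac\}.
\end{gather*}
Thus $\Lc$ is a norm closed algebra, and $\lambda$ is a factor representation if and only if $\Zc=\CC$.

\section{Preliminaries}\label{S2}

If $G$ is second countable and $\Zc=\CC$, then $\Ac$ is primitive, since the kernel of a factor representation of a separable $C^*$-algebra is a primitive ideal \cite{Di60}.
We use primitivity through the following standard argument.

\begin{lemma}\label{prime}
Let $G$ be a locally compact group for which $\Ac$ is primitive.
If $K,K'\in\Lc$, $K\ne0$, and $KmK'=K'mK$ for all $m\in\Ac$, then $K'\in\CC K$.
In particular, $\{\one\}$ is the only compact normal subgroup and the only finite conjugacy class of~$G$.
\end{lemma}

\begin{proof}
A faithful irreducible representation $\pi$ of $\Ac$ extends to an injective homomorphism on $\Lc$, where $\pi(K)$ is the strong limit of $\pi(Ku_i)$ for an approximate unit $(u_i)$.
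By density, $\pi(K)m\pi(K')=\pi(K')m\pi(K)$ for every bounded operator $m$.
Taking $m$ of rank one gives $\pi(K')\in\CC\pi(K)$.
With $K=1$ we get $\Zc\cap\Lc=\CC$.
This applies to the average of $\rho$ over a compact normal subgroup or a finite conjugacy class.
\end{proof}

\begin{remark}\label{mackey}
We need this form of Mackey's theorem \cite{Ma58}.
Let $N$ be a closed normal subgroup of a Lie group $B$, and $\chi$ a unitary character of $N$ with stabilizer $B_\chi$.
Between representations of $B_\chi$ that restrict to multiples of $\chi$, induction to $B$ is bijective on intertwining operators.
Representations induced in this way from characters in different $B$-orbits are disjoint.

No regularity of the orbits is required.
Indeed, in the induced representation $N$ acts by multiplication by functions that separate the points of $B/B_\chi$.
These generate $L^\infty(B/B_\chi)$, so the imprimitivity theorem applies, and the spectral measure of $N$ is carried by the orbit of~$\chi$.
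\end{remark}

\subsection*{Algebraic hulls and unipotent subgroups}
Let $G$ be a Lie group.
We denote by $H\subseteq\Aut(\gg)$ the group generated by $\Ad G$ and the identity component, in the usual topology, of the Zariski closure of $\Ad G$.
It is a semialgebraic group.
We recall that semialgebraic sets have finitely many components, that a semialgebraic group is open in its Zariski closure, and that a dense semialgebraic subset of an affine space has a complement of smaller dimension.

By Chevalley's theorem \cite[\S7]{Bo91}, a linear Lie algebra and its algebraic hull have the same derived algebra, which is algebraic.
Hence the integral subgroup $D\subseteq\Ad G_\one$ with Lie algebra $\ad[\gg,\gg]$ is semialgebraic, and
\begin{equation}\label{chev}
[\hg,\hg]\subseteq\ad\gg\quad\text{and}\quad [H_\one,H_\one]\subseteq D\qquad\text{if $G/G_\one$ is finite.}
\end{equation}

\begin{lemma}\label{compact}
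The set $\Kc:=\{v\in\gg\mid \exp(\RR v)\text{ is relatively compact in }G\}$ is $H$-invariant.
\end{lemma}

\begin{proof}
The maximal compact tori of $G_\one$ are conjugate.
Let $\tg$ be the Lie algebra of one of them, and $N$ the normalizer of $\tg$ in $\Aut(\gg)$.
Then $\Kc=(\Ad G_\one)\tg$, and the group $(\Ad G_\one)N$ preserves $\Kc$ and contains $\Ad G$.
Since $\gg$ is the sum of $[\tg,\gg]$ and the centralizer of $\tg$, this group equals $DN$.
It is therefore semialgebraic, so it contains~$H$.
\end{proof}

A subalgebra $\ug\subseteq\gg$ is called \emph{unipotent} if $\ad_\gg v$ is nilpotent for every $v\in\ug$.

\begin{lemma}\label{unip}
Assume that the centre of $G_\one$ contains no nontrivial torus.
If $\ug$ is unipotent, then $U:=\exp\ug$ is a closed 1-connected nilpotent subgroup, and $U(\xi)$ is connected for every $\xi\in\gg^*$.
\end{lemma}

\begin{proof}
The unipotent linear group $\exp(\ad\ug)$ is closed and 1-connected.
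The identity component of its preimage in $G_\one$ is a central extension of it by the connected centre of $G_\one$, which is a vector group.
So that component is closed, nilpotent and 1-connected, and the same holds for its integral subgroup $U$.
If $v\in\ug$ and $\exp v$ fixes $\xi$, then the polynomial $t\mapsto\exp(tv)\xi$ is periodic, hence constant.
\end{proof}

\subsection*{A normalization of the Weil representation}
Let $(V,\omega)$ be a symplectic vector space.
A \emph{Weyl system} is a strongly continuous family of unitary operators with $w(v)w(v')=e^{i\omega(v,v')/2}w(v+v')$.
By the Stone--von Neumann theorem, $N:=w(V)''$ is a type~$\I$ factor, and the operators $\int\psi(v)w(v)\de v$ with $\psi\in C_c(V)$ are norm dense in its ideal of compact elements.
The universal covering group of $\Sp(V)$ has a unique unitary representation $\varpi$ in $N$ with $\varpi(\tilde g)w(v)\varpi(\tilde g)^*=w(gv)$.
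If $V\neq0$, it maps a generator $z$ of $\pi_1(\Sp(V))$ to $-1$.
See \cite[Ch.~1 and~4]{Fo89}.

\begin{lemma}\label{weil}
There is a strongly continuous map $W$ from $\Sp(V)$ into the unitary group of $N$ which satisfies $W(g)w(v)W(g)^*=w(gv)$, is multiplicative on every solvable subgroup, and is compatible with isomorphisms of Weyl systems.
\end{lemma}

\begin{proof}
For $V=0$ take $W=1$.
Otherwise, the symplectic rotation number \cite{BG92} is a continuous homogeneous quasimorphism $\rot$ on the universal covering group, with $\rot(z)=1$.
Homogeneous quasimorphisms are conjugation invariant, and are additive on amenable subgroups \cite[Ch.~2]{Ca09}.
Hence $W(g):=e^{i\pi\rot(\tilde g)}\varpi(\tilde g)$ is independent of the lift $\tilde g$ and multiplicative on solvable subgroups.
By conjugation invariance, $\rot$ does not depend on the identification of $V$ with the standard symplectic space.
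This gives the last assertion.
\end{proof}

\section{Disintegration of the regular representation}\label{S3}

Throughout this section, $G$ is a Lie group that satisfies at least one of the following hypotheses.
\begin{enumerate}
\item[(P)] The $C^*$-algebra $\Ac$ is primitive.
\item[(D)] There is a dense coadjoint orbit, and the centre of $G_\one$ contains no nontrivial torus.
\end{enumerate}
The maximal central torus of $G_\one$ is normal in $G$.
So, by Lemma~\ref{prime}, Lemma~\ref{unip} applies in both cases.

\subsection*{The successive stages}
We define recursively certain homogeneous spaces $X$ of $H$, called \emph{stages}.
A point $x\in X$ consists of a flag of subspaces of $\gg$, with largest member $\ag_x$, and a functional $\alpha_x\in\ag_x^*$.
Its stabilizers are denoted by $G_x$ and $H_x$, and $tx$ is the point obtained by multiplying $\alpha_x$ by $t>0$.
Each stage comes with an open conull $H$-invariant cone $\Omega\subseteq\gg^*$ and a smooth map $p\colon\Omega\to X$, commuting with $H$ and with positive scalars, such that:
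\begin{enumerate}[{\rm(a)}]
\item $p^{-1}(x)=\{\xi\in\gg^*\mid \xi\vert_{\ag_x}=\alpha_x\}$;
\item $\gg_x=\{v\in\gg\mid\xi([v,\ag_x])=0\}$ for every $\xi\in p^{-1}(x)$;
\item $\ag_x$ is a unipotent ideal of $\gg_x$.
\end{enumerate}
Then $[\gg_x,\ag_x]\subseteq\ker\alpha_x$.
The closed normal subgroup $A_x:=\exp\ag_x$ of $G_x$ carries the $G_x$-invariant character $\chi_x(\exp v):=e^{i\alpha_x(v)}$.

The initial stage is a point, with $\ag_x=0$ and $\Omega=\gg^*$.
Given a stage $X$, let $\ug_x$ be the set of $\ad_\gg$-nilpotent elements of the radical of $\gg_x$.
This is a subspace by Lie's theorem, and it contains $[\gg_x,\operatorname{rad}\gg_x]$.
So it is a unipotent ideal containing $\ag_x$, and $\gg_x/\ug_x$ is reductive.
Let $\nn:=\ug_x/\ker\alpha_x$, let $\nn_2$ be the second term of its ascending central series, and let $\ag'_x\subseteq\ug_x$ be the preimage of the centre of $\nn_2$.
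Then $\ag'_x$ is $H_x$-invariant, contains $\ag_x$, and satisfies $[\ag'_x,\ag'_x]\subseteq\ker\alpha_x$.

We call $X$ \emph{terminal} if $\ag'_x=\ag_x$.
Otherwise, let $\widetilde X$ be the set of points obtained by appending $\ag'_x$ to the flag of some $x\in X$ and extending $\alpha_x$ to $\ag'_x$ in any way.
Restriction gives $H$-equivariant affine bundles $\Omega\to\widetilde X\to X$, and (a)--(c) hold at all points of $\widetilde X$.

Suppose that $G$ has a dense orbit in $\widetilde X$.
Then the semialgebraic group $H_x$ has a dense orbit in the fibre over $x$, so $H$ has an open conull orbit $X'\subseteq\widetilde X$.
Being unique, this orbit is invariant under positive scalars, and it contains the dense $G$-orbit.
We take $X'$, with its preimage in $\Omega$, as the next stage.

For a closed subgroup $B\supseteq A_x$, let $L^2(B,\chi_x)$ be the Hilbert space of functions on $B$ satisfying $\zeta(ba)=\chi_x(a)\zeta(b)$ for $a\in A_x$, with $|\zeta|$ square integrable on $B/A_x$.
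The latter space has an invariant measure since $\ag_x$ is unipotent.
Let $\lambda_x$ be the representation of $G$ by left translations in $\Hc_x:=L^2(G,\chi_x)$.
For $h\in G$, a unique positive multiple of $\zeta\mapsto\zeta(\,\cdot\,h)$ is a unitary operator
$$\rho(h,x)\colon\Hc_x\to\Hc_{hx},$$
and it intertwines $\lambda_x$ with $\lambda_{hx}$.
For $h\in G_x$ we write $\rho_x(h):=\rho(h,x)$, and we put $M_x:=\rho_x(G_x)''$.
A field of operators $(T_x)$ is \emph{equivariant} if $T_{hx}=\rho(h,x)T_x\rho(h,x)^*$ for all $h$ and $x$.
We choose Haar measures on the groups $A_x$ depending smoothly on $x$.
The sections
$$\varphi_x(g):=\int_{A_x}\varphi(ga)\overline{\chi_x(a)}\de a,\qquad\varphi\in C_c(G),$$
make $(\Hc_x)$ a Borel field of Hilbert spaces.

\begin{lemma}\label{disint}
The following assertions hold for every stage $X$.
\begin{enumerate}[{\rm(i)}]
\item For a suitable smooth positive density on $X$, the map $\varphi\mapsto(\varphi_x)$ identifies $L^2(G)$ with $\int^\oplus_X\Hc_x\de x$ and $\lambda$ with $\int_X^\oplus\lambda_x\de x$.
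Moreover $(\rho(h)\varphi)_{hx}=\delta(h,x)\rho(h,x)\varphi_x$ with $\delta$ positive and continuous, and $C_0(X)\subseteq\Lc$.
The same holds for $\widetilde X$.
\item Let $O\subseteq X$ be open, $Z$ a Lie group, and $g\colon O\times Z\to G$ a continuous map with $g(x,z)\in G_x$.
For $\phi\in C_c(O\times Z)$, the field $K_x:=\int_Z\phi(x,z)\rho_x(g(x,z))\de z$ defines an element of $\Lc$.
\item We have $\lambda_x(G)'=M_x$, and $\rho_x$ is quasi-equivalent to the representation of $G_x$ by right translations in $L^2(G_x,\chi_x)$.
If $x'\notin Gx$, then $\lambda_x$ and $\lambda_{x'}$ are disjoint.
\item The elements of $\Zc$ are exactly the operators given by bounded equivariant Borel fields with $T_x\in M_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first derive (ii) from (i).
For $\psi\in C_c(G)$, the formula for $\rho$ gives $K\rho(\psi)=\int_G\Phi(\cdot,h)\rho(h)\de h$, where
$$\Phi(x,h)=\int_Z\phi(x,z)\,\delta(g(x,z),x)^{-1}\,\psi(g(x,z)^{-1}h)\de z .$$
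The function $\Phi\in C_c(X\times G)$ is a uniform limit of sums of elementary tensors supported in a fixed compact set.
Since $C_0(X)\subseteq\Lc$, we get $K\rho(\psi)\in\Ac$.

Assertion (i) is trivial for the initial stage.
Assume it for $X$, and put $A'_x:=\exp\ag'_x$.
A Borel section of $G\to G/A'_x$ identifies $\Hc_x$ with $L^2(G/A'_x)\otimes L^2(A'_x,\chi_x)$.
The Plancherel theorem for the vector group $A'_x/A_x$ then shows that $\varphi_x\mapsto(\varphi_{x'})$ identifies $\Hc_x$ with the direct integral of the spaces $\Hc_{x'}$ over the fibre of $\widetilde X$ at $x$.
The formulas for $\lambda$ and $\rho$ follow from the definition of $\varphi_{x'}$ by a change of variables.

Now apply (ii) with $g(x,z)=\exp(\sum z_jv_j(x))$, where $(v_j)$ is a local frame of a complement of $\ag_x$ in $\ag'_x$.
The resulting operators are the multiplications by the fibrewise Fourier transforms of the functions $\phi$, and these span a dense subspace of $C_0(\widetilde X)$.
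This proves (i) for $\widetilde X$, hence also for its open conull subset $X'$.

(iii) Let $x^0,\dots,x^k=x$ be the images of $x$ in the successive stages, and let $\sigma_j$ be the representation of $G_{x^j}$ by left translations in $L^2(G_{x^j},\chi_x)$.
Thus $\sigma_0=\lambda_x$, each $\sigma_j$ with $j<k$ is induced from $\sigma_{j+1}$, and $\sigma_j$ equals the scalar $\overline{\chi_{x^j}}$ on $A_{x^j}$.
The commutant of $\sigma_k$ is generated by the right translations.
This is the commutation theorem for $G_x/\ker\chi_x$, reduced by the projection attached to the character $\chi_x$ of the compact central subgroup $A_x/\ker\chi_x$.

The group $A_{x^{j+1}}$ is normal in $G_{x^j}$, and the stabilizer of its character is $G_{x^{j+1}}$.
By Remark~\ref{mackey}, applied $k$ times, induction is an isomorphism of $\sigma_k(G_x)'$ onto $\lambda_x(G)'$.
It takes the right translation by $h$ to $\rho_x(h)$.
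If $x'\notin Gx$, we may translate $x'$ so that, for some $j$, we have $(x')^j=x^j$ and $(x')^{j+1}\notin G_{x^j}x^{j+1}$.
By the same remark, the two representations of $G_{x^j}$ are disjoint and remain so after induction to $G$.

(iv) Such a field commutes with $\lambda$ and $\rho$ by (i).
Conversely, any $T\in\Zc$ is the strong limit of a bounded sequence $\lambda(\varphi_n)$ with $\varphi_n\in C_c(G)$.
After passing to a subsequence, for almost every $x$ the operators $\lambda_x(\varphi_n)$ converge strongly to some $T_x\in\lambda_x(G)'=M_x$.
The set of these $x$ is Borel and $G$-invariant, and $(T_x)$ is equivariant on it, because $\rho(h,x)$ intertwines $\lambda_x$ and $\lambda_{hx}$.
Put $T_x=0$ elsewhere.
\end{proof}

\begin{lemma}\label{terminal}
There is a terminal stage $X$, and $G$ has a dense orbit in it.
For $x\in X$, the form $\alpha_x([\cdot,\cdot])$ is well defined and symplectic on $V_x:=\ug_x/\ag_x$.
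\end{lemma}

\begin{proof}
The dimension of $\ag_x$ increases at each step.
So, for the first assertion, it suffices to show that $G$ always has a dense orbit in $\widetilde X$.
Under (D) this is clear, since a dense coadjoint orbit lies in $\Omega$.
Assume (P), and let $O_1,O_2\subseteq\widetilde X$ be disjoint nonempty invariant open sets.
Their characteristic functions commute with $\rho$.
Hence nonzero functions $K_j\in C_c(O_j)\subseteq\Lc$ satisfy $K_1\Ac K_2=K_2\Ac K_1=0$, contrary to Lemma~\ref{prime}.
Thus every nonempty invariant open set is dense, and Baire's theorem gives a dense orbit.

At a terminal stage, $\zg:=\ag_x/\ker\alpha_x$ is the centre of both $\nn$ and $\nn_2$, and $\dim\zg\le1$.
So the bracket is nondegenerate on $\nn_2/\zg$.
It follows that $\nn=\nn_2+\mg$, where the ideal $\mg$ is the centralizer of $\nn_2$.
Since $\mg/\zg$ meets the centre $\nn_2/\zg$ of the nilpotent algebra $\nn/\zg$ trivially, we have $\mg=\zg$.
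Hence $\nn=\nn_2$.
\end{proof}

\subsection*{The terminal stage}
From now on $X$ is terminal and $U_x:=\exp\ug_x$.
Let $Y$ be the set of pairs $y=(x,\nu)$, where $\nu\in\ug_x^*$ extends $\alpha_x$.
We have $H$-equivariant affine bundles $\Omega\to Y\to X$.
Whenever $\xi$, $y$, $x$ occur together, they are understood to correspond under these maps.
The group $U_x$ acts transitively on the fibre of $Y$ over $x$, with stabilizer $A_x$.
Thus $Y$ is a single $H$-orbit, and
$$G_x=G_yU_x,\qquad G_y\cap U_x=A_x .$$

The formula $w_y(v+\ag_x):=e^{-i\nu(v)}\rho_x(\exp v)$ defines a Weyl system on $V_x$, which generates the type~$\I$ factor $N_x:=\rho_x(U_x)''$.
An element $h\in G_y$ acts symplectically on $V_x$, and $\rho_x(h)w_y(v)\rho_x(h)^*=w_y(hv)$.
With $W_y$ given by Lemma~\ref{weil}, we set
$$\tau_y(h):=W_y(h)^*\rho_x(h)\in M_x\cap N_x',\qquad h\in G_y.$$
The map $\tau_y$ is multiplicative on every subgroup whose image in $\Sp(V_x)$ is solvable, and
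\begin{equation}\label{equiv}
\rho(g,x)\tau_y(h)\rho(g,x)^*=\tau_{gy}(ghg^{-1}),\qquad g\in G.
\end{equation}

The map that sends $\zeta$ to $(u,h)\mapsto\zeta(hu)$ identifies $L^2(G_x,\chi_x)$ with $L^2(U_x,\chi_x)\otimes L^2(G_y,\chi_x)$.
Right translations by $U_x$ act on the first factor only.
The right translation by $h\in G_y$ acts on the first factor by conjugation, and on the second by the unitary right translation $r_y(h)$.
Under the quasi-equivalence in Lemma~\ref{disint}(iii) we therefore have
\begin{equation}\label{tensor}
\tau_y(h)\longleftrightarrow\pi_y(h)\otimes r_y(h),
\end{equation}
where the unitary operator $\pi_y(h)$ depends only on the image of $h$ in $\Sp(V_x)$.

For local arguments we fix $y_0\in Y$ over $x_0$, and a smooth map $x\mapsto\theta_x\in H$ on a neighbourhood $O$ of $x_0$, with $\theta_xx_0=x$ and $\theta_{x_0}=\one$.
Put $y(x):=\theta_xy_0$.
Let $P$ be a minimal projection of $N_{x_0}$, and let $P_x$ be its image under the isomorphism $N_{x_0}\to N_x$ given by $w_{y_0}(v)\mapsto w_{y(x)}(\theta_xv)$.
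Since $N_x$ is a factor, the map $m\mapsto P_xm$ is injective on $N_x'$.

\begin{lemma}\label{local}
In the setting of Lemma~\ref{disint}{\rm(ii)}, assume that $g(x,z)\in G_{y(x)}$.
Then the field $P_x\int_Z\phi(x,z)\tau_{y(x)}(g(x,z))\de z$ defines an element of $\Lc$.
\end{lemma}

\begin{proof}
After transport to $N_{x_0}$, the function $\phi(x,z)P_xW_{y(x)}(g(x,z))^*$ is norm continuous, compactly supported, and takes compact values.
So it is a uniform limit, with supports in a fixed compact set, of sums of functions $\phi'(x,z)\int\psi(v)w_{y_0}(v)\de v$, where $\phi'$ and $\psi$ are continuous with compact support.
Each of these contributes an element of $\Lc$, by Lemma~\ref{disint}(ii) with $Z\times V_{x_0}$ in place of $Z$.
\end{proof}

\begin{lemma}\label{casimir}
Every $H_y$-invariant element $q$ of the symmetric square $S^2(\gg_y/\ker\alpha_x)$ has zero image in $S^2(\gg_y/\ag_x)$.
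\end{lemma}

\begin{proof}
Suppose that the image is not zero, and transport $q$ by $H$ to obtain an equivariant family $(q_y)_{y\in Y}$.
The function $\xi\mapsto q_y(\xi\vert_{\gg_y})$ on $\Omega$ is continuous and $G$-invariant.
It is not constant on the fibre over $y$, where $\xi\vert_{\gg_y}$ runs over all extensions of $\alpha_x$.
This contradicts (D), so we may assume (P).

Step 1: a central operator.
Using $\varpi$ instead of $W$ in the definition of $\tau_y$, we obtain a unitary representation $\tilde\tau_y$ of the 1-connected group with Lie algebra $\gg_y$.
It differs from $\tau_y$ by a continuous scalar factor, and its differential vanishes on $\ker\alpha_x$.
The symmetrization of $q_y$ is a symmetric central element of the enveloping algebra of $\gg_y/\ker\alpha_x$.
By Segal's theorem \cite{Se52}, its image under $\tilde\tau_y$ is essentially self-adjoint on the G\aa rding space.
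The closure $\Delta_y$ is affiliated with $M_x\cap N_x'$ and depends equivariantly on $y$.
Since it commutes with $\rho_x(U_x)$, it depends only on $x$, and we denote it by $\Delta_x$.

Let $Z$ be the 1-connected group with Lie algebra $\gg_{y_0}$.
For $x\in O$, we use $\theta_x$ to regard $\tilde\tau_{y(x)}$ as a representation $\tilde\tau_x$ of $Z$.
There is a right invariant differential operator $Q$ on $Z$, independent of $x$, such that
$$\Delta_x\tilde\tau_x(\varphi)=\tilde\tau_x(Q\varphi),\qquad\varphi\in C_c^\infty(Z).$$
In particular the field $(\Delta_x)$ is Borel.
By Lemma~\ref{disint}(iv), it defines a self-adjoint operator $\Delta$ affiliated with $\Zc$.

Step 2: some $\Delta_x$ is a scalar.
Fix $0\neq\phi\in C_c(O)$ and an approximate identity $(\varphi_n)$ in $C_c^\infty(Z)$.
Let $K_n$ be given by the field $\phi(x)P_x\tilde\tau_x(\varphi_n)$.
Both $K_n$ and $K_n':=\Delta K_n$ lie in $\Lc$ by Lemma~\ref{local}.
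Since $\Delta$ is affiliated with $\Zc$, we have $K_nmK'_n=K'_nmK_n$ for $m\in\Ac$.
Lemma~\ref{prime} gives scalars $c_n$ with $K_n'=c_nK_n$.
So there is $x$ with $\Delta_x\tilde\tau_x(\varphi_n)=c_n\tilde\tau_x(\varphi_n)$ for all $n$.
Distinct eigenspaces of $\Delta_x$ are orthogonal and $\tilde\tau_x(\varphi_n)\to1$ strongly.
Hence $(c_n)$ is eventually constant, and $\Delta_x$ is a scalar.

Step 3: no $\Delta_x$ is a scalar.
As in \eqref{tensor}, $\tilde\tau_y$ is quasi-equivalent to $\tilde\pi\otimes r_y$ for a unitary representation $\tilde\pi$.
Let $\zeta\ne0$ be a smooth vector for $\tilde\pi$.
By the assumption on $q$, there is a smooth $\varphi\in L^2(G_y,\chi_x)$, compactly supported modulo $A_x$, which vanishes at $\one$ along with its first derivatives and satisfies $({\rm d}r_y(q_y)\varphi)(\one)=1$.
The vector-valued function $\zeta\otimes\varphi$ vanishes at $\one$, while its image under $q_y$ takes the value $\zeta$ there.
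This contradicts Step~2.
\end{proof}

\begin{proposition}\label{structure}
We have $[\gg_y,\gg_y]\subseteq\ker\alpha_x$, and the group $C_y:=(G_y)_\one$ is simply connected.
The weights of $\gg_y$ in $\gg_\CC$ separate the points of $\gg_y/\ag_x$.
\end{proposition}

\begin{proof}
The algebra $\gg_y/\ker\alpha_x$ is a central extension of the reductive algebra $\gg_y/\ag_x\simeq\gg_x/\ug_x$.
So it has a unique Levi subalgebra.
Lemma~\ref{casimir}, applied to the Casimir element of its Killing form, shows that this subalgebra is zero.
Thus $\gg_x$ is solvable and $\gg_y/\ag_x$ is abelian.

The weights $\mu_j$ of $\gg_y$ in $\gg_\CC$ have common kernel $\gg_y\cap\ug_x=\ag_x$.
Hence $|v|^2:=\sum_j|\mu_j(v)|^2$ defines Euclidean norms on the spaces $\gg_y/\ag_x$, compatible with the action of $H$.
The norm of the bilinear form $\alpha_x([\cdot,\cdot])$ on $\gg_y/\ag_x$ is therefore constant on $Y$.
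But it doubles when $y$ is replaced by $2y\in Y$, so it is zero.

The maximal compact subgroups of the connected solvable group $C_y$ are mutually conjugate tori, and $C_y$ acts trivially on $\gg_y/\ker\alpha_x$.
So their Lie algebras have a common image $\tg$ in that space, which is also the image of $\Kc\cap\gg_y$.
By Lemma~\ref{compact}, $\tg$ is $H_y$-invariant.
These tori meet $A_x$ trivially, so their Lie algebras, and $\tg$, embed in $\gg_y/\ag_x$.
Lemma~\ref{casimir}, applied to the sum of the squares of an orthonormal basis of $\tg$, shows that the tori are trivial.
Thus $C_y$ is simply connected.
\end{proof}

Let $\Lambda_y:=\{\ell\in\gg_y^*\mid\ell\vert_{\ag_x}=\alpha_x\}$.
By Proposition~\ref{structure}, $C_y/A_x$ is a vector group, and the characters of $C_y$ that extend $\chi_x$ are the characters $\chi_\ell$ with differential $i\ell$, $\ell\in\Lambda_y$.
On $C_y$, the map $\pi_y$ in \eqref{tensor} is a representation of $C_y/A_x$.
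Hence the spectral measure of $\tau_y\vert_{C_y}$ is equivalent to the Lebesgue measure of $\Lambda_y$.
We obtain an isomorphism
\begin{equation}\label{j}
j_y\colon L^\infty(\Lambda_y)\to\tau_y(C_y)'',\qquad j_y\bigl(\ell\mapsto\chi_\ell(c)\bigr)=\tau_y(c).
\end{equation}

\begin{lemma}\label{isotropy}
For $\xi\in\Omega$, we have $A_x\xi=\xi+\gg_x^\perp$, and the stabilizer of $\xi\vert_{\gg_y}$ in $G_y$ is $G(\xi)A_x$.
Moreover $G(\xi)\cap C_y=G(\xi)_\one$ and $C_y=G(\xi)_\one A_x$.
\end{lemma}

\begin{proof}
The group $A_x$ preserves the affine space $\xi+\gg_x^\perp$.
By (b), all its orbits there are open, so there is only one.
As $\gg_x=\gg_y+\ug_x$, an element of $G_y$ fixes $\xi\vert_{\gg_y}$ exactly when it fixes $\xi\vert_{\gg_x}$.
This gives the stabilizer, and in particular $C_y=(G(\xi)\cap C_y)A_x$.
Finally, $G(\xi)\cap C_y$ is connected, being an extension of $C_y/A_x$ by $A_x(\xi)$.
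\end{proof}

\section{Lie groups having factor regular representations}\label{S4}

Let $G$ be any Lie group.
By a \emph{finite class function} we mean a complex Borel function $f$ on $\{(g,\xi)\in G\times\gg^*\mid g\xi=\xi\}$ such that:
\begin{enumerate}
\item[(C1)] $f(hgh^{-1},h\xi)=f(g,\xi)$ for all $h\in G$;
\item[(C2)] $f(g\exp v,\xi)=e^{-i\xi(v)}f(g,\xi)$ for all $v\in\gg(\xi)$;
\item[(C3)] for each $\xi$, the function $f(\cdot,\xi)$ vanishes outside finitely many components of $G(\xi)$.
\end{enumerate}
We call $f$ \emph{trivial} if $f(\cdot,\xi)$ vanishes outside $G(\xi)_\one$ for almost every $\xi$.
We put $\Vert f\Vert_\xi:=\sum_{g\in G(\xi)/G(\xi)_\one}|f(g,\xi)|$.

Under (P) or (D), we will compare these functions with $\Zc$ by means of Fourier coefficients along the countable group $G_x/(G_x)_\one\simeq G_y/C_y$.
The Kuratowski--Ryll-Nardzewski theorem \cite[12.13]{Ke95} gives a Borel map $s$ that selects a point in each nonempty closed subset of $G$.
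Put $B_x:=\{g\in G\mid s(gG_x)\in g(G_x)_\one\}$.
The sets $B_xh$, for $h\in G_x/(G_x)_\one$, partition $G$.
Let $Q_h$ be the corresponding projections in $\Hc_x$, and define
$$E_x(T):=\sum_hQ_hTQ_h,\qquad T\in M_x.$$
We have $\rho_x(k)Q_h\rho_x(k)^*=Q_{hk^{-1}}$.
Hence $E_x$ is a faithful normal conditional expectation onto
$$\rho_x((G_x)_\one)''=N_x\,\overline\otimes\, j_y(L^\infty(\Lambda_y))$$
which annihilates $\rho_x(k)$ for $k\notin(G_x)_\one$.
These properties determine $E_x$, so it depends equivariantly on $x$.
Multiplication of block matrices gives
\begin{equation}\label{parseval}
\sum_{h\in G_y/C_y}E_x(T\tau_y(h)^*)\,E_x(T\tau_y(h)^*)^*=E_x(TT^*).
\end{equation}

All these objects depend in a Borel way on their parameters.
For $E_x$ this follows from the formula, and for $\tau_y$ and $j_y$ from local smooth sections of $H\to Y$.
It then holds for $j_y^{-1}$, because injective Borel maps have Borel inverses.
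The selection theorem also gives Borel dense sequences in the groups $G_x$, $G_y$ and $G(\xi)$, hence Borel enumerations of their components.

Let $G_y^\flat\supseteq C_y$ be the kernel of the affine action of $G_y$ on $\Lambda_y$.
For $h\in G_y$, the group generated by $h$ and $C_y$ is solvable, so $\tau_y$ is multiplicative on it.
In particular, $\tau_y(G_y^\flat)$ commutes with the range of $j_y$.

\begin{lemma}\label{synthesis}
Assume {\rm(P)} or {\rm(D)}, and let $f$ be a finite class function with $\sup_\xi\Vert f\Vert_\xi<\infty$.
For $h\in G_y^\flat$ and $\ell\in\Lambda_y$, choose $\xi$ over $y$ with $\xi\vert_{\gg_y}=\ell$, write $h=ga$ with $g\in G(\xi)$ and $a\in A_x$, and put $t_{y,h}(\ell):=f(g,\xi)\overline{\chi_x(a)}$.
Then
\begin{equation}\label{sum}
T_x:=\sum_{h\in G_y^\flat/C_y}j_y(t_{y,h})\tau_y(h)
\end{equation}
defines an element $T\in\Zc$.
If $T$ is a scalar, then $f$ is trivial and $f(\one,\cdot)$ is constant almost everywhere.
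\end{lemma}

\begin{proof}
The decomposition $h=ga$ exists by Lemma~\ref{isotropy}.
The value $t_{y,h}(\ell)$ does not depend on it, by (C2) and the connectedness of $A_x(\xi)$.
Any other choice of $\xi$ has the form $b\xi$ with $b\in A_x$.
It gives the same value by (C1), since $\chi_x(g^{-1}bgb^{-1})=1$.
The function $(y,h,\ell)\mapsto t_{y,h}(\ell)$ has an analytic graph, so it is Borel.

By (C2) and Lemma~\ref{isotropy}, $t_{y,hc}(\ell)=\overline{\chi_\ell(c)}t_{y,h}(\ell)$ for $c\in C_y$.
So the terms of \eqref{sum} depend only on the cosets.
We have $\sum_h|t_{y,h}(\ell)|\le\sup_\xi\Vert f\Vert_\xi$, and the unitary operators $\tau_y(h)$ commute with the range of $j_y$.
Hence the series converges strongly, with the same bound.
By (C1) and \eqref{equiv}, its sum depends equivariantly on $y$.
It commutes with $\rho_x(U_x)$, so it depends only on $x$.
Thus $T\in\Zc$ by Lemma~\ref{disint}(iv).

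Suppose that $T=c\in\CC$.
We have $E_x(T_x\tau_y(h)^*)=j_y(t_{y,h})$ for $h\in G_y^\flat$.
So, for almost every $y$, the equalities $t_{y,\one}=c$ and $t_{y,h}=0$, $h\in G_y^\flat\setminus C_y$, hold in $L^\infty(\Lambda_y)$.
Each of the countably many cosets of $C_y$ in $G_y\setminus G_y^\flat$ fixes at most a proper affine subspace of $\Lambda_y$.
Therefore $G(\xi)\subseteq G_y^\flat$ for almost every $\xi$ over $y$.
The conclusion follows from $G(\xi)\cap C_y=G(\xi)_\one$ and Fubini's theorem.
\end{proof}

\begin{lemma}\label{analysis}
Assume {\rm(D)}.
If the coadjoint action is ergodic and every finite class function is trivial, then $\Zc=\CC$.
\end{lemma}

\begin{proof}
Let $T\in\Zc$ be given by a field as in Lemma~\ref{disint}(iv), with $\Vert T_x\Vert\le1$.
By equivariance, $T_x$ is central in $M_x$.
For $h\in G_y$, the operator $E_x(T_x\tau_y(h)^*)$ commutes with $N_x$, so it equals $j_y(t_{y,h})$ for some $t_{y,h}\in L^\infty(\Lambda_y)$.
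Since $T_x$ commutes with $\tau_y(C_y)$, we have
\begin{equation}\label{covariance}
t_{y,hc}(\ell)=t_{y,ch}(\ell)=\overline{\chi_\ell(c)}\,t_{y,h}(\ell),\qquad c\in C_y.
\end{equation}
Writing $hc=(hch^{-1})h$, we see that $t_{y,h}$ is carried by the fixed points of $h$ in $\Lambda_y$.
Hence $t_{y,h}=0$ unless $h\in G_y^\flat$.
Also $\sum_{h\in G_y/C_y}|t_{y,h}|^2\le1$ by \eqref{parseval}.

We now choose canonical representatives.
For $t\in L^\infty(\Lambda_y)$, put $t^\natural(\ell):=c$ if the mean of $|t-c|$ over the ball of radius $r$ about $\ell$ tends to $0$ with $r$.
Put $t^\natural(\ell):=0$ if there is no such $c$, and $t^\natural:=t$ if $\Lambda_y$ is a point.
By Lebesgue's theorem, $t^\natural$ represents $t$.
This operation commutes with affine isomorphisms and with multiplication by continuous functions of modulus one, and $t^\natural(\ell)$ is Borel in $(t,\ell)$.
Define
$$f(g,\xi):=t_{y,g}^\natural(\xi\vert_{\gg_y})\quad\text{for }\xi\in\Omega,\ g\in G(\xi),$$
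and $f(\cdot,\xi):=0$ for $\xi\notin\Omega$.
Then $f$ satisfies (C1) by equivariance and (C2) by \eqref{covariance}.
Moreover $\sum_{g\in G(\xi)/G(\xi)_\one}|f(g,\xi)|^2\le1$ for every $\xi$.
So, for each $n\ge1$, the product of $f$ with the characteristic function of $\{|f|>1/n\}$ is a finite class function.
By hypothesis, it follows that $f(\cdot,\xi)$ vanishes outside $G(\xi)_\one$ for almost every $\xi$.

Fix $y$ such that this holds for almost every $\xi$ over $y$, and let $h\in G_y^\flat\setminus C_y$.
For each such $\xi$, Lemma~\ref{isotropy} gives $h=ga$ with $g\in G(\xi)\setminus G(\xi)_\one$ and $a\in A_x$.
Then $|t_{y,h}^\natural(\xi\vert_{\gg_y})|=|f(g,\xi)|=0$, so $t_{y,h}=0$.
By \eqref{parseval} applied to $T_x-E_x(T_x)$, we obtain $T_x=j_y(t_{y,\one})$ for almost every $y$.
Finally, the $G$-invariant function $f(\one,\cdot)$ is almost everywhere constant, so $T$ is a scalar.
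\end{proof}

\begin{theorem}\label{mainA}
The regular representation of a second countable Lie group $G$ is a factor representation if and only if the following three conditions hold:
\begin{enumerate}[{\rm(i)}]
\item the centre of $G_\one$ contains no nontrivial torus;
\item the coadjoint action of $G$ on $\gg^*$ is ergodic;
\item every finite class function is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
An ergodic action on $\gg^*$ has dense orbits.
So (i) and (ii) imply (D), and the three conditions are sufficient by Lemma~\ref{analysis}.

Conversely, let $\Zc=\CC$.
Then (P) holds, and hence so does (i).
If $f$ is a finite class function, Lemma~\ref{synthesis} applies to $f(g,\xi)/(1+\Vert f\Vert_\xi)$ and gives (iii).
Now let $F$ be a bounded invariant Borel function on $\gg^*$.
For $\xi\in\Omega$ and $g\in G(\xi)_\one$, put $f(g,\xi):=F(\xi)\overline{\chi_\ell(g)}$, where $\ell=\xi\vert_{\gg_y}$, and put $f:=0$ elsewhere.
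This is a finite class function, and Lemma~\ref{synthesis} shows that $F$ is constant almost everywhere.
\end{proof}

If $G$ is discrete, then (i) and (ii) are automatic and (iii) is the ICC condition.
At the other extreme, (iii) holds whenever almost all coadjoint isotropy groups are connected.

\section{Regular representation of almost connected groups}\label{S5}

In the next three lemmas, $G$ is a Lie group with finitely many components which satisfies (P) or has a dense coadjoint orbit.
Such a group acts on the centre of $\gg$ through a finite group, so the existence of a dense coadjoint orbit forces that centre to be zero.
Thus Section~\ref{S3} applies in both cases.

\begin{lemma}\label{dense}
We have $C_y=A_x$, and each fibre $p^{-1}(x)$ is a single $U_x$-orbit.
The set $\Omega$ is a single $H$-orbit, and it consists precisely of the points of $\gg^*$ with dense $G$-orbit.
The coadjoint action is ergodic and the centre of $\gg$ is zero.
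\end{lemma}

\begin{proof}
The group $H_y$ permutes the weights of $\gg_y$ in $\gg_\CC$.
By Proposition~\ref{structure}, every $b\in\hg_y$ therefore maps $\gg_y$ into $\ag_x$.
It also maps $\ag_x$ into $\ker\alpha_x$, so it defines a functional $m(b):=\alpha_x\circ b\in(\gg_y/\ag_x)^*$.

The path $t\mapsto ty$ lies in $Y$, so there is $h\in H_\one$ with $hy=2y$.
This element normalizes $H_y=H_{2y}$, acts isometrically on $\gg_y/\ag_x$, and satisfies $\alpha_x\circ h=\alpha_x/2$.
Hence $|m(hbh^{-1})|=|m(b)|/2$.
On the other hand, \eqref{chev} gives $hbh^{-1}-b\in\hg_y\cap\ad\gg=\ad\gg_y$, and $m$ vanishes on $\ad\gg_y$.
So $m=0$.
Thus $H_y$, which has finitely many components, acts on $\gg_y/\ker\alpha_x$ through a finite group.
It then fixes a positive definite element of the symmetric square, and Lemma~\ref{casimir} gives $\gg_y=\ag_x$.

Now $\gg_x=\ug_x$, so $U_x$ is transitive on $p^{-1}(x)$ by Lemma~\ref{isotropy}.
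Hence $H$ is transitive on $\Omega$, and the preimage of a dense $G$-orbit in $X$ is a dense coadjoint orbit.
In particular the centre of $\gg$ is zero.

Let $\Omega_1$ be a component of $\Omega$, and let $\xi\in\Omega_1$ belong to that dense orbit.
Then $\Omega_1=H_\one\xi$.
By \eqref{chev}, the group
$$D_1:=(\Ad G_\one)H_\one(\xi)$$
is normal in $H_\one$, and it is unchanged if $\xi$ is replaced by another point of $\Omega_1$.
Its cosets are the preimages in $H_\one$ of the $G_\one$-orbits in $\Omega_1$.
Finitely many of these cosets have dense union, so $D_1$ is dense in the connected group $H_\one$.
A dense subgroup acts minimally and ergodically by translations.
Hence $G_\one$ acts minimally and ergodically on $\Omega_1$, and so does $G$ on $\Omega$.
Finally, every dense orbit meets the open invariant set $\Omega$.
\end{proof}

When $\Ad$ is injective, we regard $G$ as a subgroup of $H$, keeping its own Lie group topology, and $\gg$ as an ideal of $\hg$.
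Then $H$ normalizes $G_\one$, so the groups $G_\one(\eta)$, $\eta\in\Omega$, are mutually isomorphic.
In general $H$ does not normalize $G$.

\begin{lemma}\label{dichotomy}
Assume that $\Ad$ is injective.
For $\gamma\in G$ and a component $\Omega_1$ of $\Omega$, the set
$$F_\gamma:=\{\eta\in\Omega_1\mid\gamma G_\one\cap G(\eta)\ne\emptyset\}$$
is either null or equal to $\Omega_1$.
If $F_\gamma=\Omega_1$ and $\gamma$ fixes $\xi\in\Omega_1$, then there is a smooth map $\eta\mapsto h(\eta)\in H_\one$ near $\xi$ such that $h(\eta)\xi=\eta$ and $\eta\mapsto h(\eta)\gamma h(\eta)^{-1}$ is a continuous map into $\gamma G_\one$.
\end{lemma}

\begin{proof}
If $F_\gamma\ne\emptyset$, we may assume that $\gamma$ fixes some $\xi\in\Omega_1$.
For $h\in H_\one$, we have $h\xi\in F_\gamma$ if and only if $\gamma h\gamma^{-1}\in hD_1$.
The elements $h$ with this property form a $\sigma$-compact subgroup of $H_\one$.
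This subgroup is either null, or open and hence equal to $H_\one$.

In the second case, differentiation gives $(\Ad_H\gamma-1)\hg\subseteq\gg+\hg(\xi)$.
Let $\mg:=\{b\in\hg\mid(\Ad_H\gamma-1)b\in\gg\}$, which contains $\gg$.
Since $\gamma$ has finite order on $\hg/\gg$, we have $\hg=\mg+(\Ad_H\gamma-1)\hg=\mg+\hg(\xi)$.
So the map $\mg\to\Omega_1$, $b\mapsto(\exp b)\xi$, has a smooth local section $\eta\mapsto b(\eta)$ near $\xi$.
As $\gg$ is an ideal of $\hg$, for $b\in\mg$ the element $\exp(\gamma^{-1}b\gamma)\exp(-b)$ lies in $G_\one$ and depends smoothly on $b$.
We may thus take $h(\eta):=\exp b(\eta)$.
\end{proof}

The next lemma shows that the twist in (C2) is no obstruction for these groups.

\begin{lemma}\label{euler}
Assume that $\Ad$ is injective, and let $\xi\in\Omega$.
There is a continuous homomorphism $\psi\colon H(\xi)\to\RR$ with $\psi(\exp v)=\xi(v)$ for all $v\in\gg(\xi)$.
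\end{lemma}

\begin{proof}
Since $H\xi$ is open, the set $\mathcal E:=\{b\in\hg\mid\xi\circ b=\xi\}$ is nonempty.
It is an affine space over $\hg(\xi)$, on which $H(\xi)$ acts by conjugation.
For $a\in H_\one(\xi)$ and $b\in\mathcal E$, \eqref{chev} gives $aba^{-1}-b\in\gg\cap\hg(\xi)=\gg(\xi)$.
So $H(\xi)$ acts on the affine space $\mathcal E/\gg(\xi)$ through a finite group, and fixes some point $b+\gg(\xi)$.

The map $d(a):=b-aba^{-1}$ takes values in $\gg(\xi)$ and satisfies $d(aa')=d(a)+a\cdot d(a')$.
Hence $\psi:=\xi\circ d$ is a homomorphism.
For $v\in\gg(\xi)$, the derivative of $d(\exp tv)$ at $t=0$ is $[b,\ad v]=\ad(bv)$, which is identified with $bv$.
So $\psi(\exp v)=\xi(bv)=\xi(v)$.
\end{proof}

\begin{theorem}\label{mainB}
Let $G$ be a locally compact group for which $G/G_\one$ is compact.
The following assertions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item The regular representation of $G$ is a factor representation.
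\item The $C^*$-algebra $C^*_r(G)$ is primitive.
\item The group $G$ is a Lie group, and there is $\xi\in\gg^*$ such that $G\xi$ is dense in $\gg^*$ and $G(\xi)$ is connected.
\item The group $G$ is a Lie group, and almost every $\xi\in\gg^*$ has these two properties.
\end{enumerate}
\end{theorem}

\begin{proof}
Both (i) and (ii) exclude nontrivial compact normal subgroups, as in Lemma~\ref{prime}.
By the Gleason--Yamabe theorem, $G$ has a compact normal subgroup with Lie quotient.
So we may assume that $G$ is a Lie group with finitely many components.
Then (i) implies (ii), as noted in Section~\ref{S2}.
Also (iv) implies (i), by Lemma~\ref{dense} and Theorem~\ref{mainA}.

(iii)$\Rightarrow$(iv).
By Lemma~\ref{dense}, $\xi\in\Omega$ and $\ker\Ad\subseteq G(\xi)=G(\xi)_\one\subseteq A_x$.
Since $\ag_x$ is unipotent and the centre of $\gg$ is zero, it follows that $\Ad$ is injective.
For every $\eta\in\Omega$, the group $G_\one(\eta)\simeq G_\one(\xi)$ is connected.
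Let $\Omega_1$ be the component of $\xi$.
If $\gamma\notin G_\one$, then $\xi\notin F_\gamma$, so $F_\gamma$ is null by Lemma~\ref{dichotomy}.
Thus $G(\eta)=G_\one(\eta)$ for almost every $\eta\in\Omega_1$, hence for almost every $\eta\in G\Omega_1=\Omega$.

(ii)$\Rightarrow$(iii).
The elements of $\ker\Ad$ centralize $G_\one$, so they have finite conjugacy classes.
By Lemma~\ref{prime}, $\Ad$ is injective.
In view of Lemma~\ref{dense}, it suffices to derive a contradiction from the assumption that $G(\eta)$ is disconnected for every $\eta\in\Omega$.

Step 1: We construct a point $\xi\in\Omega$ and a $G$-invariant Borel set $\Sigma$ of pairs $(g,\eta)$, with $\eta\in\Omega$ and $g\in G(\eta)\setminus G(\eta)_\one$, having two properties.
First, each fibre $\Sigma_\eta$ is a finite union of components of $G(\eta)$.
Second, for $\eta$ near $\xi$, these components are represented without repetition by continuous $G$-valued functions
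$$g_k(\eta)=h_k(\eta)\gamma_kh_k(\eta)^{-1},\qquad k=1,\dots,n,$$
where $n\ge1$, $\gamma_k\in G(\xi)$, $h_k(\eta)\in H$ and $h_k(\eta)\xi=\eta$.

Suppose first that the groups $G_\one(\eta)$ are disconnected.
Take any $\xi\in\Omega$ and $\gamma\in G_\one(\xi)\setminus G(\xi)_\one$.
For $a\in H_\one(\xi)$, the commutator $\gamma^{-1}a\gamma a^{-1}$ lies in $D(\xi)$ by \eqref{chev}.
This semialgebraic group has finitely many components, and its identity component lies in $G(\xi)_\one$.
As $H_\one(\xi)$ has finite index in $H(\xi)$, the component $\gamma G(\xi)_\one$ has finitely many $H(\xi)$-conjugates $\gamma_kG(\xi)_\one$.
Let $\Sigma$ be the $H$-saturation of $\gamma G(\xi)_\one\times\{\xi\}$, and take all the $h_k$ equal to one local section of $H\to\Omega$.

Suppose next that the groups $G_\one(\eta)$ are connected.
Then distinct components of $G(\eta)$ lie in distinct components of $G$.
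Let $\Sigma$ consist of the pairs $(g,\eta)$ with $g\in G(\eta)\setminus G_\one$ for which $gG_\one$ meets $G(\eta')$ for every $\eta'$ in the component of $\eta$ in $\Omega$.
By our assumption, each component $\Omega_1$ is covered by the finitely many sets $F_\gamma$ with $\gamma\notin G_\one$.
By Lemma~\ref{dichotomy}, one of them equals $\Omega_1$.
So $\Sigma_\xi\neq\emptyset$ for any $\xi\in\Omega$, and the same lemma provides the maps $h_k$.

Step 2: Let $\psi$ be as in Lemma~\ref{euler}.
For $(g,h\xi)\in\Sigma$ with $h\in H$, put
$$f(g,h\xi):=e^{-i\psi(h^{-1}gh)},$$
and put $f:=0$ outside $\Sigma$.
Since $\psi$ is a homomorphism, $f$ is well defined.
It is a finite class function with $\sup_\eta\Vert f\Vert_\eta<\infty$.
Let $T\in\Zc$ be given by Lemma~\ref{synthesis}.
We use the notation of Lemma~\ref{local}, with $y_0$ the image of $\xi$ and $O$ small.
Each $\Lambda_y$ is a point, so \eqref{sum} reads
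$$T_x=\sum_{k=1}^ne^{-i\psi(\gamma_k)}\,\tau_{y(x)}\bigl(g_k(\theta_x\xi)\bigr),\qquad x\in O.$$
Let $0\ne\phi\in C_c(O)$, and let $K$ be given by the field $\phi(x)P_x$.
By Lemma~\ref{local}, with $Z$ trivial, both $K$ and $TK$ lie in $\Lc$.
Lemma~\ref{prime} gives $TK\in\CC K$, so $T_x$ is a scalar for some $x\in O$.
But $g:=g_1(\theta_x\xi)$ does not belong to $C_{y(x)}$, whereas $E_x(T_x\tau_{y(x)}(g)^*)=e^{-i\psi(\gamma_1)}\ne0$.
This is the required contradiction.
\end{proof}

\begin{corollary}\label{type}
Let $G\ne\{\one\}$ and $\xi$ be as in Theorem~\ref{mainB}{\rm(iii)}.
If $G\xi$ is open, that is, $G(\xi)=\{\one\}$, then $\lambda(G)''$ is the factor of type $\I_\infty$.
Otherwise it is the hyperfinite factor of type $\II_\infty$.
\end{corollary}

\begin{proof}
By Lemma~\ref{dense} we have $G_x=G(\eta)U_x$ for $\eta\in p^{-1}(x)$.
So $G_x=U_x$ for almost every $x$, by Theorem~\ref{mainB}(iv).
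For these $x$, the commutant $\lambda_x(G)'=N_x$ is a type~$\I$ factor.
If $G\xi$ is open, then it equals $\Omega$, since all orbits in $\Omega$ are dense.
Then all the $\lambda_x$ are equivalent, and $\lambda$ is of type~$\I$.

If $G\xi$ is not open, then all $G$-orbits in $\Omega$ are null, since they have the same dimension.
So the $G$-orbits in $X$ are null too.
If $\lambda$ were a multiple of an irreducible representation, almost every $\lambda_x$ would be a multiple of that same representation.
This contradicts the disjointness in Lemma~\ref{disint}(iii), so $\lambda$ is not of type~$\I$.

The von Neumann algebra of a connected Lie group is semifinite (\cite{Di69}, \cite{Pu72}).
Summing a faithful normal semifinite trace on $\lambda(G_\one)''$ over $G/G_\one$, and composing with the canonical conditional expectation, shows that $\lambda(G)''$ is semifinite.
If it were finite, the sets $\{g\mid\Vert\lambda(g)-1\Vert_2<\varepsilon\}$ would form a basis of conjugation invariant neighbourhoods of $\one$.
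Then $\Ad G$ would be bounded, which is impossible since $\gg\ne0$ and $G\xi$ is dense.
Finally, by \cite{Co76}, $\lambda(G)''$ is injective because $G/G_\one$ is amenable, and the hyperfinite factor is the only injective $\II_\infty$ factor with separable predual.
\end{proof}

\begin{corollary}\label{simply}
A 1-connected Lie group $G$ has a factor regular representation if and only if it has a dense simply connected coadjoint orbit.
If $G$ is also solvable, this is equivalent to the primitivity of $C^*(G)$, and in that case the fibres of Puk\'anszky's torus bundle over the open dense quasi-orbit are points.
\end{corollary}

\begin{proof}
The homogeneous space $G/G(\xi)$ is simply connected exactly when $G(\xi)$ is connected, and $C^*(G)=C^*_r(G)$ for solvable $G$.
So the equivalences follow from Theorem~\ref{mainB}.
The dense quasi-orbit is the set $\Omega$ of points with dense orbit.
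As $G$ is connected, the groups $G(\eta)$, $\eta\in\Omega$, are mutually isomorphic, hence connected.
The fibre over $\eta$ consists of the extensions of a fixed character of $G(\eta)_\one$ to a certain subgroup of $G(\eta)$ (see \cite[Sect.~2]{BB21}), so it is a point.
\end{proof}

\begin{example}
Let $G=V\rtimes L$, where $V$ is a vector space and $L$ is a connected Lie group with Lie algebra $\mathfrak l$.
Assume that some $\eta\in V^*$ has dense $L$-orbit and trivial stabilizer.
The coadjoint orbit of $(\eta,0)$ is $L\eta\times\mathfrak l^*$, and its isotropy group is the vector space $(\mathfrak l\eta)^\perp\subseteq V$.
So Theorem~\ref{mainB} applies.

For the quaternions $\mathbb H$, the 1-connected group $\mathbb H\rtimes\mathbb H^\times$ gives a type~$\I$ factor.
Hence the exclusion of type~$\I$ in \cite[Cor.~3.6]{BB23} depends on solvability.
Next, let $V=M_n(\CC)^2$, let $\vartheta$ be irrational, and let $L$ be the integral subgroup of ${\rm GL}(n,\CC)^2$ consisting of the pairs whose determinants have arguments $(t,\vartheta t)$ for some $t\in\RR$.
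It acts by left multiplication.
The resulting group gives the hyperfinite $\II_\infty$ factor, and is not amenable for $n\ge2$.
For solvable examples of this kind see \cite[Sect.~7]{BB21}.
\end{example}

\begin{example}
Both implications between (i) and (iii) in Theorem~\ref{mainB} fail for groups with infinitely many components.
For $G=\mathbb T^2\rtimes{\rm SL}(2,\mathbb Z)$, the coadjoint action is ergodic and almost every isotropy group is $\mathbb T^2$.
However, condition (i) of Theorem~\ref{mainA} fails.

In the other direction, let $G$ be the one-dimensional Lie group of matrices
$$\begin{pmatrix}a&b&z\\0&1&c\\0&0&1\end{pmatrix},\qquad a\in\QQ^\times,\quad b,c\in\QQ,\quad z\in\RR,$$
where $\QQ$ is discrete.
The coadjoint action is the ergodic action of $\QQ^\times$ on $\RR$.
For $\xi\ne0$, the group $G(\xi)=\{a=1\}$ has component group $\QQ^2$.
By (C1) and (C2), conjugation within $G(\xi)$ gives $f(g,\xi)=e^{i\xi(bc'-b'c)}f(g,\xi)$ for all $b',c'\in\QQ$.
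So every finite class function is trivial, and $\lambda$ is a factor representation by Theorem~\ref{mainA}.
The component of $G(\xi)$ with $(b,c)=(0,1)$ is nevertheless invariant under conjugation by all of $G$.
Thus the character in (C2) cannot be omitted from the general criterion.
\end{example}

\end{document}
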